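\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,enumerate}
\usepackage{times}
\usepackage[english]{babel}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rk}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Cn}{{\C^n}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Rational minimal graphs]{The Bernstein problem for rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
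We prove that the superlevel sets of a rational function $f$ on $\Rn$ all minimize perimeter if and only if $f=g\circ\ell$, with $\ell$ a linear form and $g$ a monotone rational function of one variable without real poles. It follows that, in every dimension, an entire minimal graph given by a rational function is a hyperplane. This was previously known for polynomials. The conclusion persists when the real poles have codimension at least two, and fails when they form a hypersurface.
\end{abstract}

\maketitle

\section*{Introduction}

An entire solution $u:\Rn\to\R$ of the minimal surface equation
\begin{equation}\label{eq:MSE}
\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0
\end{equation}
is affine when $n\leq 7$, by the works of Bernstein, Fleming, De Giorgi, Almgren and Simons (see \cite{Sims,Giu}). Bombieri, De Giorgi and Giusti \cite{BDG} constructed non-affine solutions for $n\geq 8$. These are not explicit, and Simon \cite{Sim97} asked whether a polynomial one exists. Guo \cite{Guo} obtained strong restrictions on its leading form, and Li, Ma and Zhu \cite{LMZ} have just shown that there is none. The classification of forms behind their result was also obtained by Akman, Vogel and Yaz{\i}c{\i} \cite{AVY}.

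We settle the same question for rational functions. It is a special case of a question on functions of \emph{least gradient}, that is, functions whose superlevel sets minimize perimeter. Theorem~\ref{MainThm} and Corollary~\ref{cor:graphs} together give the following statement.

\begin{mainthm}
Let $n\geq1$.
\begin{enumerate}[(i)]
\item A real rational function $f$ has least gradient in $\Rn$ if and only if
$$
f=g\circ\ell
$$
for a linear form $\ell$ and a monotone rational function $g:\R\to\R$ without real poles.
\item Let $P,Q$ be real polynomials such that $\{Q=0\}\subset\Rn$ has dimension at most $n-2$. If $P/Q$ solves \eqref{eq:MSE} on $\{Q\neq0\}$, then $P/Q$ is affine.
\end{enumerate}
\end{mainthm}

In particular, no non-affine entire minimal graph is rational. We also obtain a local result: a quotient of real analytic functions which has least gradient is analytic, and all its level sets are smooth (Corollary~\ref{cor:local}).

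The polynomial theorem is a consequence of the differential equation alone. The rational one is not, since $x_1x_2/x_3$ solves \eqref{eq:MSE} wherever it is defined. Our proof therefore combines the theory of minimizing boundaries with the geometry of the complex poles. A blow-down, as in \cite{Guo}, reduces the problem to a homogeneous function $v$. A dimension reduction shows that $v$ has no real pole away from the origin. We then prove that the isotropic cone $\{z\cdot z=0\}$ is the only irreducible complex algebraic minimal cone whose only real point is the origin. Hence $v$ is a constant multiple of a power of $p(x)/|x|^{2b}$ for an irreducible form $p$. Comparing the equation along the isotropic cone with a positive Jacobi field on the real cone $\{p=0\}$ gives $0\leq b<1/2$. In this range a maximum principle for the Lie norm applies. This last tool is due to Li, Ma and Zhu when $b=0$, and we adapt their argument.

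Section~\ref{secPrelim} collects the classical facts we need, and Section~\ref{secLocal} studies meromorphic functions of least gradient near a point. The two complex analytic ingredients occupy Sections~\ref{secCones} and~\ref{secLie}. Part (i) is proved in Section~\ref{secMain}, and its consequences are drawn in Section~\ref{secCor}. Section~\ref{secSharp} shows that the hypotheses are needed.

\section{Preliminaries}\label{secPrelim}

On $\Cn$ we write $z\cdot w=\sum z_iw_i$ and $\|z\|^2=z\cdot\bar z$, and we put
$$
q(z):=z\cdot z,\qquad \cR:=\{\lambda x:\lambda\in\C,\ x\in\Rn\}.
$$
Thus $|q(z)|\leq\|z\|^2$, with equality exactly on $\cR$. The form $q$ is irreducible for $n\geq3$. For a smooth real function or a holomorphic function $f$, let
$$
\Delta_1f:=(\nabla f\cdot\nabla f)\,\Delta f-\tfrac12\,\nabla f\cdot\nabla(\nabla f\cdot\nabla f).
$$
In the real case, a regular level set of $f$ is minimal exactly when $\Delta_1f$ vanishes on it. A direct computation gives
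\begin{equation}\label{eq:rules}
\Delta_1(\chi\circ f)=(\chi'\circ f)^3\,\Delta_1f,\qquad
\Delta_1(Uf)=U^3\Delta_1f\ \text{ on }\{f=0\}.
\end{equation}

\begin{defi}
An irreducible form $F\in\C[z_1,\dots,z_n]$ is \emph{minimal} if $\Delta_1F$ vanishes on $\{F=0\}$.
\end{defi}

\begin{ex}\label{ex:forms}
We have $\Delta_1q=8(n-1)q$. For $F=z_1z_2-z_3z_4$ we have $\Delta_1F=-2F$. Both forms are minimal.
\end{ex}

A set $E$ of locally finite perimeter in an open set $\Omega\subset\Rn$ is \emph{minimizing} if no compactly supported modification decreases its perimeter. Sets are identified up to null sets, and they converge in the sense of $L^1_{\rm loc}$. The boundary $\dd E$ is the support of the perimeter measure. We use the following classical facts, for which we refer to \cite{Giu}.

\begin{enumerate}[(M1)]
\item Limits of minimizing sets are minimizing. If $E\times\R$ is minimizing, so is $E$.
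\item There is $c_n>0$ such that $c_n\leq|E\cap B|/|B|\leq1-c_n$ whenever $E$ is minimizing in $\Omega$ and $B\subset\Omega$ is a ball centred on $\dd E$.
\item If $E$ is minimizing in $\Rn$ and $R^{-1}E$ tends to a half-space as $R\to\infty$, then $E$ is a translate of this half-space.
\item Let $E$ be minimizing, and suppose that $\ve^{-1}(E-x)$ tends to a half-space as $\ve\to0$. Take orthonormal coordinates $(y,\eta)\in\R^{n-1}\times\R$ centred at $x$ in which this half-space is bounded by $\{\eta=0\}$. Let $E_i\to E$ be minimizing. Then, in a fixed neighbourhood of $x$ and for large $i$, the boundaries $\dd E$ and $\dd E_i$ are graphs $\eta=h(y)$ and $\eta=h_i(y)$ of analytic solutions of \eqref{eq:MSE}, and $h_i\to h$ smoothly.
\item The subgraph of an almost everywhere finite function on $\R^m$ is minimizing if and only if this function agrees almost everywhere with a smooth entire solution of \eqref{eq:MSE} (see \cite[Chapters 14 and 16]{Giu}).
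\end{enumerate}

\begin{rk}\label{rk:analytic}
The interior analyticity estimates for elliptic equations \cite{Mor} are uniform for solutions which are bounded in $C^3$. Hence in (M4) the functions $h$ and $h_i$ extend to uniformly bounded holomorphic functions on one complex neighbourhood of $0$. By Vitali's theorem, $h_i\to h$ uniformly on a smaller one.
\end{rk}

A function on a connected open set $\Omega\subset\Rn$ is \emph{meromorphic} if it is locally a quotient of real analytic functions. If it is not constant, its level sets are null sets.

\begin{defi}
A meromorphic function $f$ has \emph{least gradient} in $\Omega$ if the set
$E_t=E_t(f):=\{f>t\}$ is minimizing in $\Omega$ for every $t\in\R$.
\end{defi}

For functions of locally bounded variation this is the usual notion \cite{BDG}. We do not assume that $f$ is locally integrable.

\section{Meromorphic functions of least gradient}\label{secLocal}

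The results of this section use only real blow-ups and one complex arc. They allow us to remove real poles.

\begin{lem}\label{lem:degree}
Let $v$ be a non-constant rational function, homogeneous of degree $k$, with least gradient in $\Rn$. Then $k\geq1$, and both the cone $E_0(v)$ and its complement have positive measure.
\end{lem}
\begin{proof}
If $k=0$, every $E_t$ is a cone. The proportion of the unit ball which it occupies varies continuously from $1$ to $0$ with $t$. For some $t$ this proportion lies in $(0,c_n)$, which contradicts (M2).

Let $k\neq0$, and choose $t\neq0$ with $\dd E_t\neq\emptyset$. By (M2), the limit of $R^{-1}E_t=\{v>tR^{-k}\}$ as $R\to\infty$ has positive measure, and so has its complement. If $k<0$ this limit is $\emptyset$ or $\Rn$, which is absurd. If $k>0$ it is $E_0$.
\end{proof}

Let $f$ be meromorphic and non-constant on $\Omega$, and let $x\in\Omega$. For $y$ outside a proper algebraic subset of $\Rn$ and small $\ve>0$, there is a Laurent expansion
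$$
f(x+\ve y)=\sum_{i\geq i_0}\ve^if_i(y),
$$
where $f_i$ is rational and homogeneous of degree $i$. Let $m$ be the least index such that $f_m$ is not constant. We call $T_xf:=f_m$ the \emph{tangent function} of $f$ at $x$. For a suitable constant $c(x)$ we have
\begin{equation}\label{eq:tangent}
\ve^{-m}\bigl(f(x+\ve y)-c(x)\bigr)\longrightarrow T_xf(y)\quad\text{for almost every }y.
\end{equation}
When $f$ is rational, we define $T_\infty f$ in the same way from the expansion of $f(Ry)$ as $R\to\infty$, by taking the non-constant term of highest degree.

\begin{lem}\label{lem:tangent}
Let $f$ be non-constant, meromorphic and of least gradient in $\Omega$, and let $x\in\Omega$.
\begin{enumerate}[(i)]
\item The function $T_xf$ has least gradient in $\Rn$ and positive degree. The same holds for $T_\infty f$ when $f$ is rational and $\Omega=\Rn$.
\item If $x\in\dd E_t$, then $t=c(x)$. In particular, the boundaries $\dd E_t$ are pairwise disjoint.
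\item If $f=P/Q$ with $P,Q$ analytic near $x$, then $P(x)=c(x)Q(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:tangent}, the minimizing sets $\ve^{-1}(E_{c(x)+t\ve^m}-x)$ converge to $\{T_xf>t\}$. So (i) follows from (M1) and Lemma~\ref{lem:degree}, and the argument at infinity is identical.

Since $m\geq1$, we have $f(x+\ve y)\to c(x)$ for almost every $y$. This gives (iii). It also shows that $E_t$ has density $0$ or $1$ at $x$ when $t\neq c(x)$, and then $x\notin\dd E_t$ by (M2).
\end{proof}

\begin{prop}\label{prop:regular}
In the situation of Lemma~\ref{lem:tangent}, assume that $\{T_xf>0\}$ is a half-space. Write $f=P/Q$, where the germs of $P$ and $Q$ at $x$ are coprime. Then $Q(x)\neq0$. Moreover, in suitable orthonormal coordinates $(y,\eta)$ centred at $x$,
\begin{equation}\label{eq:normal}
f=c(x)+\bigl(\eta-h(y)\bigr)^j\,U(y,\eta),
\end{equation}
where $j\geq1$, the functions $h$ and $U$ are analytic, $h(0)=0$ and $U(0,0)\neq0$.
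\end{prop}
\begin{proof}
Put $c=c(x)$ and take a sequence $t_i>c$ decreasing to $c$. The blow-up of $E_c$ at $x$ is $\{T_xf>0\}$, and $E_{t_i}\to E_c$. Let $h$ and $h_i$ be the functions given by (M4) and Remark~\ref{rk:analytic}. By Lemma~\ref{lem:tangent}, the real graphs of $h_i$ and $h$ are disjoint, so $h_i(0)\neq0$. The same lemma gives $P=t_iQ$ on the graph of $h_i$, and $P=cQ$ on the graph of $h$. These identities extend to the complex graphs.

Suppose that $Q(x)=0$. Since $P$ and $Q$ are coprime, there is a holomorphic arc $\gamma(\tau)=(y(\tau),\eta(\tau))$ in $\{Q=0\}$ with $\gamma(0)=x$ and $P(\gamma(\tau))\neq0$ for $\tau\neq0$. For $\tau\neq0$ the point $\gamma(\tau)$ lies on none of the complex graphs. Therefore, on a small fixed disc, the functions $\eta(\tau)-h_i(y(\tau))$ have no zero, while their uniform limit $\eta(\tau)-h(y(\tau))$ has an isolated zero. This contradicts Hurwitz's theorem.

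Thus $f$ is analytic at $x$, and we can write \eqref{eq:normal} with $j\geq1$ and with $U$ not identically zero on the graph of $h$. The difference $d_i:=h_i-h$ has constant sign and solves a linear uniformly elliptic equation. By Harnack's inequality, $|d_i(y)|\geq C^{-1}|d_i(0)|$ for real $y$ near $0$, with $C$ independent of $i$. Since $d_i(y)^j\,U(y,h_i(y))=t_i-c$ does not depend on $y$, we get
$$
|U(0,h_i(0))|\geq C^{-j}\,|U(y,h_i(y))|.
$$
Choosing $y$ with $U(y,h(y))\neq0$ and letting $i\to\infty$ gives $U(0,0)\neq0$.
\end{proof}

\section{Complex minimal cones without real points}\label{secCones}

\begin{prop}\label{prop:cones}
Let $n\geq3$ and let $F\in\C[z_1,\dots,z_n]$ be an irreducible minimal form with no zero in $\Rn\setminus0$. Then $F$ is a constant multiple of $q$.
\end{prop}
\begin{proof}
Suppose not. We examine the cone $\Sigma:=\{F=0\}$ at a point closest to $\cR$. The function $\|z\|^2/|q(z)|$ is invariant under $\C^*$, and it has a finite minimum on $\Sigma\setminus0$. This minimum exceeds $1$, so we write it $\cosh2\sigma$ with $\sigma>0$. Multiply a minimizer by a scalar so that $q=1$. Its real and imaginary parts are then orthogonal, and after a real orthogonal change of coordinates it equals $(\cos i\sigma,\sin i\sigma,0)$.

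For $y\in\C^{n-2}$ put
$$
\Phi(\theta,y):=F(\cos\theta,\sin\theta,y).
$$
We have $\Phi(0,0)\neq0$, so $\Phi(\cdot,0)$ is not identically zero. The germ of $\Phi$ at $(i\sigma,0)$ is reduced, because $(\theta,y)$ are local coordinates on the projective space. By the Weierstrass preparation theorem, this germ is the product of a unit and of a polynomial
$$
W=\prod_{j=1}^m\bigl(\theta-i\sigma-\tau_j(y)\bigr)
$$
with holomorphic coefficients and non-zero discriminant, where $m\geq1$ and $\tau_j(y)\to0$ as $y\to0$. The choice of $\sigma$ gives
$$
\cosh\bigl(2\sigma+2\Im\tau_j(y)\bigr)+\|y\|^2\geq|1+y\cdot y|\cosh2\sigma.
$$
Hence there are constants $C,c>0$ such that, for small $y$,
\begin{equation}\label{eq:Im}
\Im\tau_j(y)\geq-C\|y\|^2\ \ (y\in\C^{n-2}),\qquad
\Im\tau_j(y)\geq c\,|y|^2\ \ (y\in\R^{n-2}).
\end{equation}

We claim that $\tau_j(y)=O(\|y\|^2)$. On a complex line $y=\zeta y_0$, the roots are Puiseux series in $\zeta$. If one of them had a leading exponent less than $2$, a suitable determination would violate the first inequality in \eqref{eq:Im}. So the $l$-th elementary symmetric function of the $\tau_j$ vanishes to order at least $2l$ on every line. It is therefore $O(\|y\|^{2l})$, and the claim follows.

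The sum $S:=\sum_j\tau_j$ is holomorphic and vanishes to second order at $0$. As $n\geq3$, the second inequality in \eqref{eq:Im} yields
\begin{equation}\label{eq:trace}
\Im\Delta S(0)>0.
\end{equation}

We now use minimality. Choose a closed ball $B\subset\C^{n-2}$, with centre $y_0$, on which the initial form of the discriminant of $W$ does not vanish. For small $\ve>0$ the roots are distinct on $\ve B$, so they can be labelled as holomorphic functions there. They are $O(\ve^2)$ on $\ve B$. By Cauchy's estimates, their first derivatives at $\ve y_0$ are $O(\ve)$ and their second derivatives are $O(1)$.

Use the coordinates $z=(\rho\cos\theta,\rho\sin\theta,y)$, in which $dz\cdot dz=d\rho^2+\rho^2d\theta^2+dy\cdot dy$. The sheet of $\Sigma$ corresponding to $\tau_j$ has the reduced equation
$$
f:=\theta-i\sigma-H(\rho,y)=0,\qquad H(\rho,y):=\tau_j(y/\rho).
$$
At $\rho=1$, $y=\ve y_0$, the second derivatives of $H$ are bounded, $\nabla_yH=O(\ve)$, and $H_\rho$ and $H_{\rho\rho}$ are $O(\ve^2)$. At this point we therefore have
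\begin{align*}
\nabla f\cdot\nabla f&=\rho^{-2}+H_\rho^2+\nabla_yH\cdot\nabla_yH=1+O(\ve^2),\\
\Delta f&=-H_{\rho\rho}-H_\rho/\rho-\Delta_yH=-\Delta\tau_j(\ve y_0)+O(\ve^2),\\
\nabla f\cdot\nabla(\nabla f\cdot\nabla f)&=O(\ve^2).
\end{align*}
By \eqref{eq:rules}, $\Delta_1f$ vanishes on the sheet. Thus $\Delta\tau_j(\ve y_0)=O(\ve^2)$. Summing over $j$ and letting $\ve\to0$ gives $\Delta S(0)=0$, contrary to \eqref{eq:trace}.
\end{proof}

\section{Isotropic gradients and the Lie norm}\label{secLie}

Throughout this section $n\geq3$, $p$ is a non-zero real form of degree $\delta$, and $b$ is a real number with $\alpha:=\delta-2b>0$. Let $\Omega\subset\Cn$ be the set $\{p\neq0\}$ if $b=0$, and the set $\{pq\neq0\}$ otherwise. On $\Omega$ consider
$$
L:=\log p-b\log q,\qquad V:=\nabla L,\qquad G:=V\cdot V.
$$
The function $L$ is multivalued, but $\Re L$, $V$ and $G$ are single-valued. Euler's identity gives
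\begin{equation}\label{eq:G}
z\cdot V=\alpha,\qquad G=\frac{\nabla p\cdot\nabla p}{p^2}-\frac{\kappa}{q},\quad\text{where }\kappa:=4b(\delta-b).
\end{equation}
Since $\delta-b=(\delta+\alpha)/2>0$, the number $\kappa$ vanishes only when $b=0$. The equation $\Delta_1L=0$ reads
\begin{equation}\label{eq:Darboux}
V\cdot\nabla G=2G\,\Delta L.
\end{equation}

\begin{lem}\label{lem:exponent}
Assume that \eqref{eq:Darboux} holds, that $b\neq0$ and that $q$ does not divide $p$. Then $\alpha=2b(n-2)$.
\end{lem}
\begin{proof}
Near a point where $q=0$ and $p\neq0$ we have $\Delta L=-2b(n-2)/q+O(1)$. By \eqref{eq:G},
$$
2G\,\Delta L=\frac{4\kappa b(n-2)}{q^2}+O(|q|^{-1}),\qquad
V\cdot\nabla G=\frac{2\kappa\alpha}{q^2}+O(|q|^{-1}).
$$
It remains to compare the two expressions.
\end{proof}

\begin{prop}\label{prop:Lie}
If \eqref{eq:Darboux} holds and $0\leq b<1/2$, then $G$ has no zero in $\Omega$.
\end{prop}

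For $b=0$ this is due to Li, Ma and Zhu \cite[Proposition 2.1]{LMZ}; see also \cite[Proposition 2.17]{AVY}. The use of the Lie norm, the perturbation $\vp$ and the choice of test direction below follow \cite[Section 2]{LMZ}. The additional point is that the poles do not prevent the existence of a maximum when $b<1/2$. We handle the singularities of $\{G=0\}$ through its tangent cones.

For a smooth real function $\psi$ on an open subset of $\Cn$, write
$$
D\psi:=2\,\frac{\dd\psi}{\dd z},\qquad \cL_\psi(X):=\frac{\dd^2}{\dd t\,\dd\bar t}\,\psi(z+tX)\Big|_{t=0}.
$$
Thus $d\psi(X)=\Re(D\psi\cdot X)$. The \emph{Lie norm} is
$$
\Lambda(z):=\Bigl(\|z\|^2+\sqrt{\|z\|^4-|q(z)|^2}\Bigr)^{1/2}=\max|z\cdot(e-ie')|,
$$
where the maximum is taken over real orthonormal pairs $(e,e')$. It is smooth outside $\cR$, and $\log\Lambda$ is plurisubharmonic.

\begin{lem}\label{lem:Lie}
Let $z\notin\cR$ and $w:=D\log\Lambda(z)$. Then $w\cdot w=0$ and $w\cdot z=1$, and $\Lambda(z+tw)=\Lambda(z)$ for small $t\in\C$. Moreover, $w$ lies in the kernel of $\cL_{\log\Lambda}$.
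\end{lem}
\begin{proof}
We may assume that $z$ is a complex multiple of $\lambda e_1+i\mu e_2$ with $\lambda\geq\mu>0$. Put $\zeta=z_1-iz_2$ and $\zeta'=z_1+iz_2$. On $\C e_1+\C e_2$ we have $\Lambda=\max(|\zeta|,|\zeta'|)$, and $|\zeta|>|\zeta'|$ at $z$. Since $\Lambda\geq|\zeta|$ everywhere, with equality at $z$, we get $w=(e_1-ie_2)/\zeta$. The first three assertions follow. The third gives $\cL_{\log\Lambda}(w)=0$, and this Hermitian form is semi-positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lie}]
Suppose that $Z:=\{z\in\Omega:G(z)=0\}$ is not empty. At a real point of $\Omega$ the vector $V$ is real and non-zero, so $G>0$ there. Hence $Z$ is a conical hypersurface of $\Omega$ which does not meet $\cR$. Consider the $\C^*$-invariant function
$$
\Psi:=\Re L-\alpha\log\Lambda,
$$
and put $Z_1:=Z\cap\{\Lambda=1\}$.

The sets $Z_1\cap\{\Psi\geq a\}$ are compact. This is clear if $b=0$. If $b>0$, then $\kappa p^2=q\,\nabla p\cdot\nabla p$ on $Z$, so on such a set
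$$
e^a\leq|p|\,|q|^{-b}\leq C\,|q|^{1/2-b}.
$$
Since $b<1/2$, both $|q|$ and $|p|$ are bounded away from zero there, which proves the assertion.

Let $K$ be the compact set of maximum points of $\Psi$ on $Z_1$. Choose $C_0$ such that $\cL_{\log\Lambda}(X)\leq C_0\|X\|^2$ near $K$. Fix $M>C_0^2$ and set
$$
\vp:=\exp\bigl(M|q|^2/\Lambda^4\bigr).
$$
This function is bounded and $\C^*$-invariant. For $\ve>0$, the function $\Psi_\ve:=\Psi+\ve\vp$ therefore attains its maximum on $Z$ at a point $z_\ve\in Z_1$. Along a sequence $\ve\to0$, the points $z_\ve$ converge to some $z_0\in K$. By Lemma~\ref{lem:Lie}, for $z\in Z_1$ and small $t$ we have $\vp(z+tw)=\exp(M|q(z)+2t|^2)$. Hence, on $Z_1$,
\begin{equation}\label{eq:phi}
w\cdot D\vp=4M\bar q\,\vp,\qquad \cL_\vp(w)=4M(1+M|q|^2)\,\vp.
\end{equation}

From now on all quantities are evaluated at $z_\ve$. Put
$$
\omega:=\alpha w-\ve D\vp,\qquad \xi:=D\Psi_\ve=V-\omega.
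$$
Let $\mathcal T$ be the tangent cone of $Z$ at $z_\ve$. It is an algebraic hypersurface of $\Cn$, and its non-zero elements are the vectors $X$ for which $Z$ contains a holomorphic arc $z_\ve+t^mX+O(t^{m+1})$ with $m\geq1$ \cite{Whi}. Restrict $\Psi_\ve$ to such an arc. Looking first at the term of order $m$, and then at the mean over small circles $|t|=r$, we deduce from maximality that
\begin{equation}\label{eq:tests}
\xi\cdot X=0\quad\text{and}\quad\cL_{\Psi_\ve}(X)\leq0\qquad\text{for all }X\in\mathcal T.
\end{equation}

By \eqref{eq:Darboux}, the local flow of $V$ preserves $Z$. Thus $V\in\mathcal T$ and $V\cdot\xi=0$. As $V\cdot V=0$, we obtain $V\cdot\omega=0$, and then
$$
\xi\cdot\xi=\omega\cdot\omega=-\,\omega\cdot\xi.
$$
We claim that there is $X\in\mathcal T$ with
\begin{equation}\label{eq:X}
\|X-\omega\|^2\leq|\omega\cdot\omega|.
\end{equation}
If $\xi=0$, take $X=V=\omega$. Otherwise the hypersurface $\mathcal T$ is the hyperplane $\{\xi\cdot X=0\}$, by \eqref{eq:tests}. Take $X=\omega-(\omega\cdot\xi)\,\bar\xi/\|\xi\|^2$. Then $\|X-\omega\|^2=|\xi\cdot\xi|^2/\|\xi\|^2\leq|\xi\cdot\xi|$, as claimed.

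Since $w\cdot w=0$, formula \eqref{eq:phi} gives $|\omega\cdot\omega|=8\alpha\ve M|q|\vp+O(\ve^2)$. By \eqref{eq:X},
$$
\|X-\alpha w\|^2\leq8\alpha\ve M|q|\vp+o(\ve).
$$
The function $\Re L$ is pluriharmonic, so \eqref{eq:tests} and Lemma~\ref{lem:Lie} yield
$$
\ve\,\cL_\vp(X)\leq\alpha\,\cL_{\log\Lambda}(X-\alpha w)\leq8\alpha^2C_0\,\ve M|q|\vp+o(\ve).
$$
Divide by $\ve$ and pass to the limit. Since $X\to\alpha w(z_0)$, formula \eqref{eq:phi} gives
$$
1+M|q(z_0)|^2\leq2C_0|q(z_0)|.
$$
This is impossible because $M>C_0^2$.
\end{proof}

\section{Rational functions of least gradient depend on one variable}\label{secMain}

\begin{thm}\label{MainThm}
A real rational function $f$ has least gradient in $\Rn$ if and only if $f=g\circ\ell$, where $\ell$ is a linear form and $g$ is a monotone rational function without real poles.
\end{thm}

Most of the work lies in the homogeneous case.

\begin{lem}\label{lem:homogeneous}
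If $v$ is a non-constant homogeneous rational function of least gradient in $\Rn$, then $\{v>0\}$ is a half-space.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:degree}, the degree $k$ of $v$ is positive and $E_0=\{v>0\}$ is a non-trivial minimizing cone. For $n\leq2$ such a cone is a half-space. We argue by induction on $n$. Let $n\geq3$ and suppose that $E_0$ is not a half-space. Write $v=P/Q$ with coprime real forms $P$ and $Q$.

\smallskip\noindent\emph{Step 1: regularity away from the origin.}
Let $x\in\Rn\setminus0$, put $T:=T_xv$ and $c:=c(x)$, and let $m\geq1$ be the degree of $T$. By Lemma~\ref{lem:tangent}, $T$ has least gradient. Euler's identity for $v$ reads
$$
(x+\ve y)\cdot\nabla_y\bigl(v(x+\ve y)\bigr)=k\ve\,v(x+\ve y).
$$
Expanding in $\ve$ gives $\ve^m\,x\cdot\nabla T=kc\,\ve+O(\ve^{m+1})$.

If $c=0$, then $x\cdot\nabla T=0$. So $T$ is a function on $x^\perp$, where it has least gradient by (M1). By induction, $\{T>0\}$ is a half-space.

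If $c\neq0$, then $m=1$ and $x\cdot\nabla T=kc$. In this case $\{T>0\}$ is the subgraph, in the direction $\pm x$, of a rational function on $x^\perp$ which is homogeneous of degree one. By (M5) this function is smooth, hence linear. Again $\{T>0\}$ is a half-space.

Proposition~\ref{prop:regular} thus applies at every $x\neq0$. It shows that $Q$ has no zero in $\Rn\setminus0$, and that
$$
\Gamma:=\{x\in\Rn\setminus0:v(x)=0\}=\dd E_0\setminus0
$$
is an analytic minimal hypersurface. Its link in the unit sphere is compact and embedded, so it is connected by Frankel's theorem \cite{Fra}. As $E_0$ is not a half-space, the second fundamental form $A$ of $\Gamma$ is not identically zero.

\smallskip\noindent\emph{Step 2: the factors of $v$.}
Since $\Gamma$ is a connected analytic hypersurface, exactly one irreducible complex factor $p$ of $P$ vanishes on it, up to a scalar. By uniqueness we may take $p$ real. By \eqref{eq:normal}, the germ of $P$ at a point of $\Gamma$ is the product of a unit and of a power of a reduced equation of $\Gamma$. Therefore $\nabla p\neq0$ on $\Gamma$, and no other irreducible factor of $P$ vanishes anywhere on $\Gamma$. Consequently, every irreducible complex factor $F$ of $PQ$ other than $p$ has no zero in $\Rn\setminus0$.

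At a real point $x\neq0$ where $v\neq0$, we have $\nabla v\neq0$, and the level set of $v$ is minimal. Hence the rational function $\Delta_1v$ is identically zero. Near a general point of $\{F=0\}$ we can write $v=(UF)^l$, with $U$ a holomorphic unit and $l$ a non-zero integer. By \eqref{eq:rules}, the form $F$ is minimal. Proposition~\ref{prop:cones} now shows that $F$ is proportional to $q$. Thus
$$
v=\lambda\,p^jq^{-a},\qquad\lambda\in\R^*,\quad j\geq1,\quad a\in\mathbb Z.
$$
Put $b:=a/j$ and $\delta:=\deg p$, and use the notation of Section~\ref{secLie}. Then $\alpha=\delta-2b=k/j>0$, and \eqref{eq:Darboux} holds by \eqref{eq:rules}.

\smallskip\noindent\emph{Step 3: the order of the pole.}
The function $v_1:=p\,q^{-b}$ is analytic on $\Rn\setminus0$ and homogeneous of degree $\alpha$. It has no critical point there, and its level sets are minimal. Their normal velocity $\psi:=1/|\nabla v_1|$ along $\Gamma$ is therefore a positive solution of the Jacobi equation
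$$
\Delta_\Gamma\psi+|A|^2\psi=0.
$$
It is homogeneous of degree $1-\alpha$. On the link $\Gamma_1$ of the $(n-1)$-dimensional cone $\Gamma$, the equation becomes
$$
\Delta_{\Gamma_1}\psi+|A|^2\psi+(1-\alpha)(n-2-\alpha)\psi=0.
$$
Integrating over $\Gamma_1$ gives $(1-\alpha)(n-2-\alpha)<0$, that is,
\begin{equation}\label{eq:alpha}
1<\alpha<n-2.
\end{equation}
(For polynomials, sharper bounds of this kind appear in \cite{Guo}.) By Lemma~\ref{lem:exponent}, either $b=0$ or $b=\alpha/(2n-4)$. In both cases $0\leq b<1/2$.

\smallskip\noindent\emph{Step 4: conclusion.}
By Proposition~\ref{prop:Lie}, $G$ has no zero in $\Omega$.

If $b=0$, then $\delta=\alpha>1$, so $\nabla p\cdot\nabla p$ is a form of positive degree. It is positive on $\Gamma$, hence not divisible by $p$. It thus has a complex zero at which $p\neq0$, and this is a zero of $G$ in $\Omega$.

If $b>0$, consider the form $N:=q\,p^2G=q\,\nabla p\cdot\nabla p-\kappa p^2$ of degree $2\delta$. It is positive on $\Gamma$, hence not divisible by $p$. It is not divisible by $q$, since $\kappa\neq0$. It thus has a complex zero at which $pq\neq0$, and this is again a zero of $G$ in $\Omega$.

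Both cases are contradictory, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
The superlevel sets of a function $g\circ\ell$ as in the statement are half-spaces or are trivial, so it has least gradient.

Conversely, let $f$ be non-constant and of least gradient. By Lemma~\ref{lem:tangent}, the function $T_\infty f$ has least gradient and degree $m\geq1$. By Lemma~\ref{lem:homogeneous}, $\{T_\infty f>0\}=\{\ell>0\}$ for a non-zero linear form $\ell$. Since $R^{-m}f(Ry)\to T_\infty f(y)$ almost everywhere, the sets $R^{-1}E_t(f)$ converge to $\{\ell>0\}$ for every $t$. By (M3), every $E_t(f)$ is a translate of $\{\ell>0\}$. Hence $f$ is invariant under translations by $\ker\ell$, and $f=g\circ\ell$ with $g$ rational. The superlevel sets of $g$ are half-lines pointing to $+\infty$. So $g$ is increasing, and it has no real pole.
\end{proof}

\section{On minimal graphs and minimal foliations}\label{secCor}

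\begin{cor}\label{cor:graphs}
Let $P,Q$ be real polynomials such that $\{Q=0\}\subset\Rn$ has dimension at most $n-2$. If $u=P/Q$ solves \eqref{eq:MSE} on $\{Q\neq0\}$, then $u$ is affine.
\end{cor}
\begin{proof}
Closed sets of zero $(n-1)$-dimensional Hausdorff measure are removable for solutions of \eqref{eq:MSE} \cite{Sim77}. So $u$ extends to an entire solution. The superlevel sets of the rational function
$$
f(x,t):=u(x)-t
$$
on $\R^{n+1}$ are translates of the subgraph of $u$, and they are minimizing by (M5). By Theorem~\ref{MainThm}, $f=g\circ\ell$. Since $\dd_tf=-1$, the derivative of $g$ is constant. Hence $f$ and $u$ are affine.
\end{proof}

Tangent functions are rational even when $f$ is only meromorphic. Lemma~\ref{lem:homogeneous} therefore has a local consequence.

\begin{cor}\label{cor:local}
A non-constant meromorphic function of least gradient in a connected open subset of $\Rn$ is analytic, and each of its non-empty level sets is a smooth minimal hypersurface.
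\end{cor}
\begin{proof}
By Lemmas~\ref{lem:tangent} and~\ref{lem:homogeneous}, Proposition~\ref{prop:regular} applies at every point.
\end{proof}

\begin{rk}
A non-flat minimizing cone with an isolated singularity is a leaf of a foliation by minimizing hypersurfaces \cite{BDG,HaSi}. By Corollary~\ref{cor:local}, no strictly monotone parameter on the leaves of this foliation is meromorphic near the vertex.
\end{rk}

\begin{cor}
Let $f:\Rn\to\R$ be a rational function without real poles or critical points. If its level sets are minimal, they are parallel hyperplanes.
\end{cor}
\begin{proof}
The unit vector field $\nabla f/|\nabla f|$ is divergence-free and normal to the level sets, so it calibrates them. Thus $f$ has least gradient, and Theorem~\ref{MainThm} applies.
\end{proof}

\section{Poles and the minimal surface equation}\label{secSharp}

We end with examples showing that the statements above cannot be weakened in the obvious ways.

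\begin{ex}
The graph of $u=x_1x_2/x_3$ is an open subset of the cone $\{x_1x_2=x_3x_4\}$, which is minimal by Example~\ref{ex:forms}. So for every $n\geq3$ there is a non-affine rational solution of \eqref{eq:MSE} whose poles form a hyperplane. The bound $n-2$ in Corollary~\ref{cor:graphs} is optimal.
\end{ex}

\begin{ex}
The level sets of $x_1/x_2$ are minimal, but this function is not of the form $g\circ\ell$. Thus in Theorem~\ref{MainThm} the least gradient property cannot be replaced by the equation $\Delta_1f=0$. On the other hand, $x_1^3/(1+x_1^2)$ has least gradient, so $g$ need not be a polynomial.
\end{ex}

\begin{rk}
Our proof uses the factorization of $v$ into irreducible forms, and it does not cover algebraic functions. We do not know whether a non-affine entire solution of \eqref{eq:MSE} can have a semialgebraic graph.
\end{rk}

\end{document}
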